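# Noncoherent Capacity of Overspread Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine how the noncoherent capacity of a continuous-time wide-sense stationary uncorrelated scattering (WSSUS) Rayleigh-fading channel behaves when the product $\Delta$ of delay spread and Doppler spread is large. The channel is not replaced by a discrete approximation, and only the average power is constrained. For a class of smooth scattering functions and every fixed signal-to-noise ratio (SNR), the capacity per unit of time and bandwidth is asymptotic to $\frac12\int\log(1+\Delta|R|^2)$, where $R$ is the time-frequency correlation function. For a Gaussian scattering function this gives $(\log\Delta)^2/(8\Delta)$, and capacity is within an absolute constant factor of this value for all $\Delta\ge2$ and all SNRs above 0 dB. For a brick-shaped scattering function, capacity is instead of order $\Delta^{-2/3}\log\Delta$. We also find a threshold that applies at every spread: if the scattering function decays like $\exp(-a|\lambda|^p)$, capacity is bounded in the SNR for $p<2$ and unbounded for $p>2$.

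## I. Introduction and Outline

*1) Underspread and overspread channels:* The WSSUS model [2], [3] describes a fading channel by its scattering function, the distribution of received power over delay and Doppler shift. If this function occupies an area $\Delta\ll1$, the channel is *underspread* and is approximately diagonalized by a fixed set of pulses. If $\Delta>1$, the channel is *overspread*, and its realization cannot be identified even without noise [4].

*2) Capacity of noncoherent WSSUS channels:* Durisi, Schuster, Bölcskei, and Shamai [1] bounded the capacity of the diagonal approximation to an underspread channel. They posed the capacity of overspread channels as an open problem. They also noted that, at high SNR, the original channel may behave differently from its approximation.

*a) Fixed SNR:* As the SNR per dimension tends to zero, peaky signals attain the capacity of the nonfading channel to first order [3]. Durisi, Morgenshtern, and Bölcskei [5] gave a lower bound for the continuous-time channel that is close to the nonfading capacity when $\Delta\ll1$. We know of no result that determines even the order of capacity for large $\Delta$ at a fixed positive SNR.

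*b) High SNR:* The capacity of discrete-time flat-fading channels grows at a rate between double-logarithmic and logarithmic [6], [7]. Salim and Slock [8] examined these two regimes for doubly selective channels, including overspread ones. Koch and Lapidoth [9] considered discrete-time multipath channels with unpredictable path gains. There, capacity is bounded if the path variances decay exponentially or more slowly, and unbounded if they decay faster.

*3) Contributions:* All our results concern the continuous-time channel.

- We give upper and lower bounds on capacity that are explicit in the correlation function $R$ (Theorems 3 and 4).
- As $\Delta\to\infty$, the bounds give the exact leading term of capacity for a class of smooth scattering functions, and the exact exponent under finite smoothness (Theorem 7). For the brick-shaped scattering function we find the exact order (Theorem 8). Channels with the same support can differ in capacity by a factor $\Delta^{1/3-o(1)}$.
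- For Gaussian scattering functions with $\Delta\ge2$, we determine capacity up to an absolute constant factor, uniformly over all SNRs above 0 dB (Corollary 11).
- We show that Gaussian decay of the scattering function separates bounded from unbounded capacity (Corollary 13). This applies to underspread channels as well.

The upper bounds describe the output covariance at low rate, in the manner of Yang and Barron [10]. One description adapts Maurey's sampling method [11]. The other combines Bronshtein's theorem [12] with polynomial approximation, a standard tool for Gaussian mixtures [13]. The lower bounds use Barthe's transport argument [14] and Temlyakov's Riesz products [15]. The brick-shaped case parallels the metric entropy of bivariate distribution functions [16]. That a WSSUS channel acts on covariances as a completely positive map was exploited for pulse design in [17].

*4) Notation:* We write $e_\mu(z)=e^{j2\pi\mu\cdot z}$, $\hat u(\mu)=\int u\,e_{-\mu}$, and $G_s(z)=s^{-1}e^{-\pi|z|^2/s}$ for $z\in\mathbb R^2$. The area of a set $\mathcal B$ is $|\mathcal B|$. For a square $\Sigma$, $a\Sigma$ is the concentric square with $a$ times the side. The trace, Hilbert–Schmidt, and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|_\infty$. The divergence between zero-mean proper Gaussian laws with covariances $K_1,K_0$ is $\mathrm{KL}(K_1\|K_0)$. Entropy and differential entropy are $H$ and $\mathsf h$, and logarithms are natural.

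A conjugate-symmetric array ($a_{-\mu}=\bar a_\mu$) with $r$ entries is regarded as a vector in an $r$-dimensional real Euclidean space. The letters $c,c'$ denote positive constants that may change from line to line and are absolute unless stated otherwise.

## II. Channel and System Model

### A. The WSSUS Channel

For $\lambda=(\tau,\nu)$, let $(U_\lambda x)(t)=x(t-\tau)e^{j2\pi\nu t}$. The output is
$$y=\int S(\lambda)\,U_\lambda x\,d\lambda+w .$$
Here $w$ is proper white Gaussian noise of unit spectral density. The spreading function $S$ is an independent zero-mean proper Gaussian field with $\mathbb E[S(\lambda)\overline{S(\lambda')}]=C_H(\lambda)\delta(\lambda-\lambda')$. The scattering function $C_H$ is a probability density. Up to a rotation, $R=\hat C_H$ is the time-frequency correlation function.

Neither terminal knows $S$. Given $x\in L^2(\mathbb R)$, the output is therefore Gaussian with covariance
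$$K_x=I+\mathcal N_{C_H}(xx^*),\qquad \mathcal N_u(A)=\int u(\lambda)\,U_\lambda AU_\lambda^*\,d\lambda .$$

### B. Capacity

Let the duration $T$ and the bandwidth $W$ tend to infinity in a fixed ratio, and put $N=TW$. A sequence of random inputs is *admissible at SNR $\rho$* if
$$\mathbb E\|x\|^2\le\rho N,\qquad \mathbb E\Big[\int_{|t|>T/2}|x|^2+\int_{|f|>W/2}|\hat x|^2\Big]=o(N).$$
The capacity, in nat/s/Hz, is
$$\mathcal C(\rho)=\sup\,\limsup\,\frac1N I(x;y),$$
where the supremum is over all ratios and admissible sequences. As usual, $I(x;y)$ is the supremum over finite-dimensional projections of $y$. Capacity is nondecreasing in $\rho$ and does not depend on the unit of time. As in [1], [5], and [9], it is defined through mutual information.

### C. Spectrograms

Let $g(t)=2^{1/4}e^{-\pi t^2}$ and $g_z=U_zg$. Define the spectrogram and the localization operator by
$$Q_x(z)=|\langle x,g_z\rangle|^2,\qquad L[u]=\int u(z)\,g_zg_z^*\,dz .$$
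The following facts are standard [18], [19]. The map $L$ preserves order, $L[1]=I$, $\int Q_x=\|x\|^2$, and $Q_g=G_1$. Moreover,
$$\|L[u]\|_p\le\|u\|_p\quad(p=1,2,\infty),\qquad \int|\operatorname{tr}(U_\lambda^*M)|^2d\lambda=\|M\|_2^2, \tag{1}$$
and, for every finite signed measure $u$,
$$\mathcal N_{u*G_1}(xx^*)=L[u*Q_x]. \tag{2}$$
Identity (2) says that the output law of a channel with scattering function $u*G_1$ depends on the input only through its spectrogram. In quantum information theory it expresses that such a map breaks entanglement [20]. Here it takes the place of diagonalization.

The marginals of $Q_x$ are $|x|^2*|g|^2$ and $|\hat x|^2*|\hat g|^2$. Enlarge the $T\times W$ rectangle by a slowly growing margin. This gives a rectangle $\Omega$ with integer sides and $N\le|\Omega|=N+o(N)$ such that, for every admissible sequence and every fixed finite positive measure $u$,
$$\mathbb E\int_{\Omega^c}u*Q_x=o(N). \tag{3}$$

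### D. Two Bounds on Mutual Information

**Lemma 1.** *Let $K_x=I+B'+B''$, where $B',B''$ are Hermitian functions of $x$ with finite expected trace norm. Let $Z$ be conditionally independent of $y$ given $x$, and let $\tilde B$ be a function of $Z$. Then*
$$I(x;y)\le I(x;Z)+\tfrac12\mathbb E\|B'-\tilde B\|_2^2+4\,\mathbb E\|B''\|_1 .$$

*Proof:* Compression does not increase the norms, so we may assume that $y$ is finite-dimensional. Let $K_0,K_1\succeq I$ and $E=K_1-K_0=E'+E''$. Put $K_s=K_0+sE$ and $M_s=K_0^{-1}-K_s^{-1}$. Then $\|M_s\|_\infty\le1$ and $\mathrm{KL}(K_1\|K_0)=\int_0^1\operatorname{tr}(M_sE)\,ds$. Since $s\operatorname{tr}(M_sE)=\operatorname{tr}(M_sK_0M_sK_s)\ge\|M_s\|_2^2$,
$$\operatorname{tr}(M_sE)\le2\operatorname{tr}(M_sE)-\|M_s\|_2^2/s\le s\|E'\|_2^2+2\|E''\|_1 .$$
Hence $\mathrm{KL}(K_1\|K_0)\le\frac12\|E'\|_2^2+2\|E''\|_1$.

Apply this to $I(x;y)\le I(x;Z)+\mathbb E\,\mathrm{KL}(K_x\|\mathbb E[K_x|Z])$, with $E'=B'-\mathbb E[B'|Z]$ and $E''=B''-\mathbb E[B''|Z]$. The conditional mean has no larger mean-square error than $\tilde B$, and $\mathbb E\|E''\|_1\le2\mathbb E\|B''\|_1$. ∎

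**Lemma 2.** *For every admissible sequence there are orthogonal projections $\Pi$ of rank at most $2|\Omega|$ with $I(x;y)\le I(x;\Pi y)+o(N)$.*

*Proof:* The operator $L[1_\Omega]$ has trace $|\Omega|$. Let $\Pi$ project onto its eigenspaces with eigenvalue at least $1/2$. Then $I-\Pi\preceq2L[1_{\Omega^c}]$. The information $I(x;(I-\Pi)y\mid\Pi y)$ is at most the expected signal energy in $(I-\Pi)y$. This energy is at most $2\mathbb E\int_{\Omega^c}C_H*Q_x$, which is $o(N)$ by (3). ∎

## III. Capacity Bounds at Fixed SNR

The mean spectrogram of the output is $1+C_H*Q_x$. Both bounds in this section compare the fading channel with a real additive Gaussian channel that has input $Q_x$ and two-dimensional transfer function $R$.

### A. Upper Bound

With $c_1=16e^{4\pi+1}$, define
$$\mathsf U(P,R)=\inf_{\delta>0}\Big\{\delta\log\Big(e+\frac{9e}\delta\Big)+\frac12\int\log\Big(1+\frac{c_1P}{\delta}|R(\mu)|^2\Big)d\mu\Big\}. \tag{4}$$

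**Theorem 3.** *Let $C_H=C_0+C_1+\dots+C_J$ with real integrable $C_i$. For $i\ge1$, assume that $\hat C_i$ is supported in $[-\alpha_i,\alpha_i]\times[-1/\alpha_i,1/\alpha_i]$ for some $\alpha_i>0$. If $w_i>0$ and $\sum_i1/w_i\le1$, then*
$$\mathcal C(\rho)\le\sum_{i=1}^J\mathsf U(w_i\rho^2,\hat C_i)+4\rho\|C_0\|_1 .$$

*Proof:* Fix $i\ge1$ and $\delta>0$. We construct a splitting $\mathcal N_{C_i}(xx^*)=B'+B''$ with $\mathbb E\|B''\|_1=o(N)$, side information $Z$, and an estimate $\tilde B$ such that
$$\limsup\frac1N\Big(I(x;Z)+\frac{w_i}2\mathbb E\|B'-\tilde B\|_2^2\Big) \tag{5}$$
is at most the expression in braces in (4), with $P=w_i\rho^2$ and $R=\hat C_i$.

This suffices. Generate the side information for different $i$ independently given $x$, so that its total information is at most the sum. Then apply Lemma 1, using $\|\sum E_i\|_2^2\le\sum w_i\|E_i\|_2^2$ and $\|\mathcal N_{C_0}(xx^*)\|_1\le\|C_0\|_1\|x\|^2$.

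*a) Reduction to Fourier coefficients:* After a change of time unit, $\alpha_i=1$. Then $C_i=u*G_1$, where $\hat u=\hat C_ie^{\pi|\mu|^2}$ and $u$ is integrable. By (2), $\mathcal N_{C_i}(xx^*)=L[v]$ with $v=u*Q_x$.

Let $v^{\rm per}$ be the periodization of $v$ with period cell $\Omega$, and let $\Gamma$ be the dual lattice. Set $B'=L[v^{\rm per}1_\Omega]$. By (1) and (3),
$$\mathbb E\|B''\|_1\le2\mathbb E\int_{\Omega^c}|v|=o(N).$$
The coefficients of $v^{\rm per}$ in the orthonormal Fourier basis of $L^2(\Omega)$ are $b_\mu=|\Omega|^{-1/2}\hat u(\mu)\hat Q_x(\mu)$, $\mu\in\Gamma$. They vanish outside $[-1,1]^2$. By (1), estimates $\tilde b_\mu$ give an operator $\tilde B$ with $\|B'-\tilde B\|_2^2\le\sum|b_\mu-\tilde b_\mu|^2$.

*b) Sampling the spectrogram:* Let $\varphi\ge0$ be the Fejér kernel with $\hat\varphi(\mu)=\prod_{l=1}^2(1-|\mu_l|/2)^+$. For the $9|\Omega|$ points $k$ of $\frac13\mathbb Z^2$ in one period, put $q_k=\frac19(\varphi*Q_x)^{\rm per}(k)\ge0$. There is no aliasing on $[-1,1]^2$, so
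$$\sum_kq_ke_{-\mu}(k)=\hat\varphi(\mu)\hat Q_x(\mu),\qquad\mu\in\Gamma\cap[-1,1]^2 .$$
In particular, $\sum q_k=\|x\|^2$.

Given $x$, draw independent Poisson variables $n_k$ with means $\delta q_k/\rho$. Their expected sum is at most $\delta|\Omega|$. The geometric law maximizes entropy for a given mean, so by concavity
$$H((n_k))\le|\Omega|\,\delta\log(e+9e/\delta).$$
The sampling error
$$\zeta_\mu=|\Omega|^{-1/2}\sum_k\big(q_k-\rho n_k/\delta\big)e_{-\mu}(k)$$
satisfies $\mathbb E|\zeta_\mu|^2\le\rho^2/\delta$ for every $\mu$, however peaky the input is. Furthermore, $b_\mu$ equals $m_\mu\zeta_\mu$ plus a function of $(n_k)$, where $m_\mu=\hat u(\mu)/\hat\varphi(\mu)$ and $|m_\mu|\le4e^{2\pi}|\hat C_i(\mu)|$.

*c) Completing the proof:* Let $V_\mu=\sqrt{w_i}\,m_\mu\zeta_\mu+\xi_\mu$, where $\xi$ is an independent standard Gaussian conjugate-symmetric array. Take $Z=((n_k),V)$ and put $s_\mu=w_i|m_\mu|^2\rho^2/\delta$. Then
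$$I(x;Z)\le H((n_k))+\tfrac12\sum_\mu\log(1+s_\mu).$$
Linear estimation from $V_\mu$ gives $w_i\mathbb E|b_\mu-\tilde b_\mu|^2\le s_\mu/(1+s_\mu)$. The inequality $e^t\le1+(e-1)t$ on $[0,1]$ implies
$$\log(1+s)+\frac s{1+s}\le\log(1+es).$$
Sum over $\mu$ and pass from the Riemann sum to the integral to obtain the bound on (5). ∎

### B. Lower Bound

**Theorem 4.** *Let $C_H$ be bounded. Let $\mathcal B=-\mathcal B\subset(-\frac12,\frac12)^2$ be a compact Jordan measurable set of positive area on which $R\ne0$. Then*
$$\mathcal C(\rho)\ge\frac12\int_{\mathcal B}\log\frac{c\,\rho^2|R(\mu)|^2}{(1+\rho)^2(1+\|C_H\|_\infty)\,|\mathcal B|}\,d\mu .$$

The scheme modulates energy only. Let $T=W=n$ be an integer, and put
$$\Omega_0=[-n/2,n/2)^2,\qquad\Lambda=\mathbb Z^2\cap\Omega_0,\qquad\Gamma_0=n^{-1}\mathbb Z^2\cap(-\tfrac12,\tfrac12)^2 .$$
An *energy profile* is a random array $(a_k)_{k\in\Lambda}$ with $\mathbb E\sum a_k\le N$ and $0\le a_k\le b$, where $b$ does not depend on $n$. Given the profile, the transmitter draws $x$ from the zero-mean proper Gaussian law with covariance $A=\rho\sum_ka_kg_kg_k^*$. These inputs are admissible, because their expected energy outside the time interval and the band is $O(n)$. The receiver computes
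$$Z_\mu=N^{-1/2}\int_{\Omega_0}\big(|\langle y,g_z\rangle|^2-1\big)e_{-\mu}(z)\,dz,\qquad\mu\in\Gamma_0 .$$
Write $\hat a_\mu=N^{-1/2}\sum_ka_ke_{-\mu}(k)$ and $d_\mu=\rho R(\mu)e^{-\pi|\mu|^2}$. The next two lemmas are proved in Appendix A.

**Lemma 5.** *Suppose that $\|\mathcal N_{C_H}(A)\|_\infty\le\beta$ almost surely; the value $\beta=3\rho b$ is always allowed. Then*
$$\mathbb E|Z_\mu-d_\mu\hat a_\mu|^2\le(1+\beta)^2+9\rho^2b^2\big(\|C_H\|_\infty+|R(\mu)|^2\big)+\varepsilon_\mu,$$
*where $\varepsilon_\mu\ge0$ and $\sum_{\mu\in\Gamma_0}\varepsilon_\mu=o(N)$.*

**Lemma 6.** *For every symmetric set of $r$ points of $\Gamma_0$, there is a zero-mean random $\psi\in[-1,1]^\Lambda$ whose coefficients $\hat\psi_\mu$ on that set have joint differential entropy at least $\frac r2\log(4N/r)$.*

*Proof of Theorem 4:* Apply Lemma 6 to $\mathcal B\cap\Gamma_0$, so that $r/N\to|\mathcal B|$, and take $a=1+\psi$. By Lemma 5, the average mean-square error on this set is at most $\sigma^2+o(1)$, where $\sigma^2=72(1+\rho)^2(1+\|C_H\|_\infty)$. The Gaussian bound on conditional entropy gives
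$$I(x;y)\ge I\big((d_\mu\hat a_\mu);(Z_\mu)\big)\ge\frac r2\log\frac{4N}r+\sum_\mu\log|d_\mu|-\frac r2\log\big(2\pi e(\sigma^2+o(1))\big).$$
Divide by $N$ and let $n\to\infty$. ∎

### C. Capacity in the Large-Spread Limit

Fix a probability density $f$, the *shape*, and let $C_H(\lambda)=\Delta^{-1}f(\lambda/\sqrt\Delta)$. Since the unit of time is arbitrary, this also covers unequal scaling of delay and Doppler shift. Define
$$\Phi(\gamma)=\frac12\int\log\big(1+\gamma|\hat f(\omega)|^2\big)d\omega,\qquad\mathcal A(\gamma)=\big|\{|\hat f|^2\ge1/\gamma\}\big| .$$
In this subsection, constants may depend on $f$ and $\rho$.

**Theorem 7.** *Assume that the second-order distributional derivatives of $f$ are finite measures. Fix $\rho>0$ and let $\Delta\to\infty$.*

*(a) If $\Phi(\gamma^2)=O(\Phi(\gamma))$ as $\gamma\to\infty$, then*
$$\mathcal C(\rho)=(1+o(1))\,\frac{\Phi(\Delta)}\Delta=\frac{1+o(1)}2\int\log\big(1+\Delta|R(\mu)|^2\big)d\mu .$$

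*(b) If $\mathcal A(\gamma)=\gamma^{q+o(1)}$ for some $q\ge0$, then $\mathcal C(\rho)=\Delta^{-1/(1+q)+o(1)}$.*

The hypothesis of (a) holds, for example, if $-\log|\hat f(\omega)|$ is of the order of a positive power of $|\omega|$ at infinity. The leading term then does not depend on the SNR. For the Gaussian scattering function $C_H=G_\Delta$,
$$\mathcal C(\rho)\sim\frac{(\log\Delta)^2}{8\Delta}. \tag{6}$$

*Proof:* The assumption implies that $f$ is bounded and that $|\hat f(\omega)|\le c|\omega|^{-2}$. Let $\theta:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$, and supported in $[-1,1]$. Apply Theorem 3 with $J=w_1=1$ and $\hat C_1(\mu)=R(\mu)\theta(\mu_1)\theta(\mu_2)$.

The remainder $C_0$ is an integral of second differences of $C_H$ against a fixed Schwartz function, so $\|C_0\|_1\le c/\Delta$. With $\delta=m/\Delta$ we get, for every $m>0$,
$$\Delta\,\mathcal C(\rho)\le m\log(e+9e\Delta/m)+\Phi(c\Delta/m)+c. \tag{7}$$

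For $2\le\gamma\le\Delta$ and large $\Delta$, the set $\{|R|^2\ge1/\gamma\}$ lies in $(-\frac12,\frac12)^2$. It is Jordan measurable for all but countably many $\gamma$, and we avoid those values. Theorem 4 gives
$$\Delta\,\mathcal C(\rho)\ge\frac12\int_{|\hat f|^2\ge1/\gamma}\log\frac{c\Delta|\hat f|^2}{\mathcal A(\gamma)}\,d\omega. \tag{8}$$

(a) The function $t\mapsto\Phi(e^t)$ is convex, increasing, and unbounded. The hypothesis therefore gives $\Phi(\gamma^{1+\epsilon})\le(1+c\epsilon)\Phi(\gamma)$ for $0<\epsilon<1$ and large $\gamma$. It also gives $\mathcal A(\gamma)\le3\Phi(\gamma)=(\log\gamma)^{O(1)}$. The upper bound follows from (7) with $m=(\log\Delta)^{-2}$.

For $\gamma\asymp\Delta^{1-\epsilon}$, the right side of (8) is eventually at least $\frac12\int\log^+(\gamma|\hat f|^2)$. For $u\ge0$ and $t\ge2$,
$$\log^+u\ge\log(1+u/t)-\tfrac2t\log(1+u),$$
as one sees by treating $u\ge2$ and $u<2$ separately. Taking $t=\Delta^\epsilon$ gives $\Delta\,\mathcal C(\rho)\ge(1-c\epsilon-o(1))\Phi(\Delta)$. Now let $\epsilon\to0$.

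(b) The decay of $\hat f$ forces $q\le\frac12$. Hence
$$\Phi(\gamma)=\frac12\int_0^\infty\mathcal A(\gamma/u)\frac{du}{1+u}\le\gamma^{q+o(1)}.$$
Use $m=\Delta^{q/(1+q)}$ in (7). In (8), use $\gamma\asymp\Delta^{1/(1+q)-\epsilon}$, for which the integrand is eventually at least $1$. ∎

The brick-shaped scattering function is not covered by Theorem 7 and needs a finer argument.

**Theorem 8.** *Let $C_H$ be uniform on an axis-parallel rectangle of area $\Delta$ centered at the origin. For every fixed $\rho>0$,*
$$\mathcal C(\rho)\asymp\Delta^{-2/3}\log\Delta\qquad(\Delta\to\infty).$$

*Proof:* See Appendix B. ∎

An infinitely differentiable shape with the same support has $q=0$, and hence capacity $\Delta^{-1+o(1)}$. Among all shapes, the brick minimizes the underspread upper bound of [1]. In the overspread regime it is far better than any infinitely differentiable shape, because its edges preserve fine detail of the transmitted energy pattern.

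## IV. Capacity Bounds at Arbitrary SNR

### A. Upper Bound

**Theorem 9.** *Suppose that $C_H\le u*G_{1+s}\le\kappa\,C_H$ for a finite positive measure $u$ and numbers $s>0$ and $\kappa\ge1$. Then, for every $\rho$,*
$$\mathcal C(\rho)\le2\log\kappa+c\,\frac{\log^2(2+s)}s .$$

The proof uses the following entropy bound, established in Appendix C.

**Lemma 10.** *Let $\Sigma$ be a square, $0<\epsilon\le1$, and $\ell=\log(e/\epsilon)$. Consider the functions $\phi(z)=\log\int e^{\xi\cdot z}dm(\xi)$, with $m$ a positive measure, that are finite on $\mathbb R^2$ and satisfy $0\le\phi\le M$ on $10\Sigma$. In the uniform norm on $\Sigma$, this class has an $\epsilon$-net whose cardinality has logarithm at most $c(M+\ell)\ell^2$.*

*Proof of Theorem 9:* Put $p=1+u*G_s*Q_x$. By (2),
$$K_x\preceq L[p]\preceq\kappa K_x. \tag{9}$$
Cover $\Omega$ by a bounded number of squares of total area at most $2|\Omega|$. Consider one such square $\Sigma$, with center $z_0$. Since $p=G_s*(1+u*Q_x)$, the function $\log p(z)+\pi|z-z_0|^2/s$ belongs to the class in Lemma 10 with
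$$M=M_0+c|\Sigma|/s,\qquad M_0=\lceil\log(1+\kappa\|x\|^2)\rceil .$$
By Jensen's inequality, $\mathbb EM_0=O(\log N)$ at fixed $\rho$. Let $Z$ consist of $M_0$ and the indices of the approximating net points. Then $H(Z)\le c\ell^2N/s+o(N)$. Moreover, $Z$ determines a function $\tilde p$ with $|\log(\tilde p/p)|\le\epsilon$ on $\Omega$.

Let $p'=p$ on $\Omega$, and set $p'=\tilde p=1$ outside $\Omega$. Let $K,K',\tilde K$ be the compressions of $K_x,L[p'],L[\tilde p]$ by the projection $\Pi$ of Lemma 2, whose rank is $r\le2|\Omega|$. By (9),
$$K'/\kappa\preceq K\preceq K'+\Pi L[(p-1)1_{\Omega^c}]\Pi .$$
Since $\tilde K\succeq e^{-1}I$, it follows that
$$\mathrm{KL}(K\|\tilde K)=\operatorname{tr}(\tilde K^{-1}K)-r-\log\det(\tilde K^{-1}K)\le\mathrm{KL}(K'\|\tilde K)+r\log\kappa+e\int_{\Omega^c}(p-1).$$
The eigenvalues of $\tilde K^{-1}K'$ lie in $[e^{-\epsilon},e^\epsilon]$, so $\mathrm{KL}(K'\|\tilde K)\le r\epsilon^2$. The last integral has mean $o(N)$ by (3). From $I(x;\Pi y)\le H(Z)+\mathbb E\,\mathrm{KL}(K\|\tilde K)$ and Lemma 2 we obtain
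$$\mathcal C(\rho)\le c\ell^2/s+2\epsilon^2+2\log\kappa .$$
Choose $\epsilon^2=\min\{1,1/s\}$. ∎

**Corollary 11.** *Let $C_H=G_\Delta$. If $\Delta>1$, capacity is bounded in the SNR. For all $\Delta\ge2$ and $\rho\ge1$,*
$$c\,\frac{(\log\Delta)^2}\Delta\le\mathcal C(\rho)\le c'\,\frac{(\log\Delta)^2}\Delta .$$

*Proof:* Theorem 9 applies with $\kappa=1$ and $s=\Delta-1$. For the lower bound it suffices to take $\rho=1$. Use (6) for large $\Delta$, and Theorem 4 with a small disc for the remaining bounded range of $\Delta$. ∎

### B. Lower Bound

Let $\epsilon(r)$ be the mass of $C_H$ outside $[-r,r]^2$.

**Theorem 12.** *If $r$ is a positive integer and $2\le\rho\le1/\epsilon(r)$, then $\mathcal C(\rho)\ge c\,r^{-2}\log\rho-c'$.*

*Proof:* See Appendix D. ∎

### C. The Gaussian Threshold

**Corollary 13.**

*(a) Suppose that $C_He^V$ lies between two positive constants, where $V$ is twice continuously differentiable and the eigenvalues of its Hessian lie in a compact subset of $(-\infty,2\pi)$. Then $\sup_\rho\mathcal C(\rho)<\infty$.*

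*(b) If $\limsup_{r\to\infty}r^{-2}\log(1/\epsilon(r))=\infty$, then $\sup_\rho\mathcal C(\rho)=\infty$.*

*In particular, let $C_H(\lambda)\propto\exp(-a|\lambda|^p)$ with any $a>0$. Capacity is bounded for $0<p<2$ and unbounded for $p>2$.*

*Proof:* For small $s>0$, the Hessian of $\chi(z)=\pi|z|^2/(1+s)-V(z)$ lies between two positive multiples of the identity. The same then holds for its Legendre transform $\chi^*$. Comparison with Gaussian integrals shows that, uniformly in $z$,
$$\int e^{\xi\cdot z-\chi^*(\xi)}d\xi\asymp e^{\chi(z)} .$$
Multiply by $e^{-\pi|z|^2/(1+s)}$. The left side becomes a positive mixture of translates of $G_{1+s}$, and the right side becomes comparable to $C_H$. The mixing measure is finite because $C_H$ is integrable. Theorem 9 now proves (a).

Part (b) follows from Theorem 12 and covers $p>2$. For $p<2$, take $V(\lambda)=a(b^2+|\lambda|^2)^{p/2}$ with $b$ large. ∎

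## V. Conclusions

For the highly overspread channels treated here, an energy-modulating transmitter and a receiver that measures the spectrogram attain the leading behavior of capacity. That behavior is set by the decay of the correlation function, that is, by the smoothness of the scattering function. The spread alone does not determine even its exponent. Whether capacity grows without bound in the SNR depends instead on the tails of the scattering function, and an arbitrarily small spread does not prevent saturation.

Some questions remain open. We have not decided whether capacity is bounded for Gaussian scattering functions with $\Delta\le1$. For $\Delta<1$ the map $\mathcal N_{G_\Delta}$ does not break entanglement [20], so no representation like (2) is available. We have also not determined the constant in Theorem 8 or its dependence on the SNR.

## Appendix A: Proofs of Lemmas 5 and 6

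*1) Lemma 5:* Condition on the profile. The Gram matrix of the $g_k$ has absolute row sums at most $\sum_{k\in\mathbb Z^2}e^{-\pi|k|^2/2}<3$. Hence $\|\mathcal N_{C_H}(A)\|_\infty\le\|A\|_\infty\le3\rho b$.

Let $v=N^{-1/2}e_{-\mu}1_{\Omega_0}$ and $M=L[v]$, so that $\|M\|_2\le1$. Put $v'(z)=\int C_H(\lambda)v(z+\lambda)d\lambda$ and $M'=L[v']$. Given $x$, the statistic $Z_\mu$ has mean $x^*M'x$ and variance $\operatorname{tr}(MK_xM^*K_x)$. With $\bar K=I+\mathcal N_{C_H}(A)$, the Gaussian fourth-moment formula gives
$$\operatorname{Var}Z_\mu=\operatorname{tr}(M\bar KM^*\bar K)+\iint C_H(\lambda)C_H(\lambda')\,|\operatorname{tr}(U_{\lambda'}^*MU_\lambda A)|^2d\lambda'd\lambda+\operatorname{tr}(M'AM'^*A).$$
The first term is at most $(1+\beta)^2$. By (1), the second is at most $\|C_H\|_\infty\|A\|_\infty^2$, and the third is at most $\|A\|_\infty^2\|v'\|_2^2$. Uniformly in $\mu$,
$$\|v'-R(\mu)v\|_2\le N^{-1/2}\int C_H(\lambda)\,\|1_{\Omega_0}(\cdot+\lambda)-1_{\Omega_0}\|_2\,d\lambda=o(1).$$

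It remains to bound the bias. The mean of $Z_\mu$ is $\int uv$, where $u=\rho\sum_ka_k(C_H*G_1)(\cdot-k)$. Replacing $u$ by its periodization with period cell $\Omega_0$ gives exactly $d_\mu\hat a_\mu$. We have $0\le u^{\rm per}-u\le c\rho b$. By Parseval's identity, the squared biases therefore sum to at most
$$\int_{\Omega_0}(u^{\rm per}-u)^2\le c\rho b\int_{\Omega_0^c}u=o(N),$$
uniformly in the profile. ∎

*2) Lemma 6:* Let $\mathcal V\subset\mathbb R^\Lambda$ be the space of arrays with spectrum in the given set. The orthogonal projection $P$ onto $\mathcal V$ has constant diagonal $r/N$. Let $\xi$ be Gaussian with covariance $(N/r)P$, so that each $\xi_k$ is standard normal. Put $\psi_k=\phi(\xi_k)$, where $\phi(t)=\operatorname{erf}(t/\sqrt2)$.

The map $\xi\mapsto P\psi$ is the gradient of a strictly convex function on $\mathcal V$, so it is injective. Its Jacobian is the compression of $\operatorname{diag}(\phi'(\xi_k))$ to $\mathcal V$. Jensen's inequality, applied to each eigenvalue, bounds the log-determinant below by $\sum_kP_{kk}\log\phi'(\xi_k)$. This sum has mean $r\log2-\frac r2\log(2\pi e)$. Adding $\mathsf h(\xi)=\frac r2\log(2\pi eN/r)$ proves the claim. ∎

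## Appendix B: Proof of Theorem 8

Constants may depend on $\rho$. Let $D=\sqrt\Delta$ and $p=D^{-1}1_{[-D/2,D/2]}$. We may assume that $C_H=p\otimes p$, so that $R(\mu)=\prod_i\sin(\pi D\mu_i)/(\pi D\mu_i)$.

*1) Upper bound:* With $\theta$ as in the proof of Theorem 7, define $\hat p_i(\mu)=\hat p(\mu)\theta(2^{-i}\mu)$ for $i\in\mathbb Z$. Since $p$ has total variation $2/D$,
$$\|p-p_i\|_1\le c2^{-i}/D,\qquad\|p_i\|_1\le c,\qquad\|p_i\|_\infty\le c/D .$$
Put $u_i=p_i-p_{i-1}$ and $J=\lceil\log_2D\rceil$. Apply Theorem 3 to the piece $p_0\otimes p_0$, with weight $2$, and to the pieces $u_i\otimes p_{-i}$ and $p_{-i}\otimes u_i$ for $1\le i\le J$, each with weight $4J$. The remainder is
$$C_0=\sum_{i=1}^J\big[u_i\otimes(p-p_{-i})+(p_0-p_{-i})\otimes u_i\big]+(p-p_J)\otimes p+p_0\otimes(p-p_J),$$
so $\|C_0\|_1\le cJ/\Delta$.

Each piece other than the first has squared $L^2$ norm at most $c\Delta^{-3/2}$. Take $\delta=\Delta^{-3/4}$ in (4) and use $\log(1+t)\le t$. Together these pieces contribute at most $c\Delta^{-3/4}\log^2\Delta$.

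For the first piece, take $\delta=\Delta^{-2/3}$. The set $\{|R|\ge1/t\}$ has area at most $c\,t\log(et)/\Delta$ for $t\ge1$. Hence $\int\log(1+\gamma|R|^2)\le c\sqrt\gamma\,(\log\gamma)/\Delta$ for $\gamma\ge2$. The first piece thus contributes at most $c\Delta^{-2/3}\log\Delta$.

*2) Lower bound:* Let $m$ be the largest integer with $8^{3m}\le\eta\Delta$, where $\eta<1$ is a small constant. For $1\le s<m$, let $\omega^s=(8^s,8^{m-s})$, and let $\mu^s\in\Gamma_0$ be a point nearest to $\omega^s/D$. Define
$$\mathcal B_s=\{\mu:\ |D\mu_i|\le\omega_i^s/8,\ \ |\sin\pi D\mu_i|\ge\tfrac12,\ \ i=1,2\},\qquad|\mathcal B_s|=\frac{8^m}{36\Delta}.$$
Draw independent arrays $\psi^s$ from Lemma 6 for the sets $\mathcal B_s\cap\Gamma_0$. Let $\varphi_s$ be the Fejér kernel on the discrete torus with frequency response $\prod_i(1-4|D\mu_i|/\omega_i^s)^+$. It is nonnegative, it sums to one, and its response is at least $1/4$ on $\mathcal B_s$. Use the profile
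$$a_k=\prod_{s=1}^{m-1}(1+t^s_k),\qquad t_k^s=(\varphi_s*\psi^s)_k\cos(2\pi\mu^s\cdot k),$$
which satisfies $0\le a_k\le2^m$.

We locate its spectrum in the variable $\omega=D\mu$, up to errors that vanish as $n\to\infty$. The spectrum of $t^s$ lies where $\frac34\omega_i^s\le|\omega_i|\le\frac54\omega_i^s$ for $i=1,2$. These sets are disjoint, and $|\omega_1\omega_2|\le\frac{25}{16}8^m$ on them. Now consider a product of two or more of the $t^s$, with smallest index $s'$ and largest index $s''$. On its spectrum,
$$|\omega_1|\ge\big(\tfrac34-\tfrac54\cdot\tfrac17\big)8^{s''}=\tfrac47\,8^{s''},\qquad|\omega_2|\ge\tfrac47\,8^{m-s'},$$
so $|\omega_1\omega_2|\ge\frac{128}{49}8^m$. There is no aliasing, since all frequencies are $O(\Delta^{1/3})=o(D)$. The products therefore do not overlap any single $t^s$ in frequency. For $\mu\in\mathcal B_s\cap\Gamma_0$, the coefficient $\hat a_{\mu^s+\mu}$ equals $\hat\psi^s_\mu$ times a known factor of at least $1/8$.

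All nonconstant terms of $a$ have $|\omega_i|>4$, so $\sum a_k=N$. Furthermore, $C_H$ is at most a constant times the Fejér probability density with spectrum in $|D\mu_i|\le1$. Summing translates of this density against the periodic extension of $a$ gives $1$. Hence
$$\|\mathcal N_{C_H}(A)\|_\infty\le\rho\sup_z\sum_ka_kC_H(z-k)\le c .$$

For $\mu\in\mathcal B_s$ and large $n$, we have $|R(\mu^s+\mu)|\asymp8^{-m}$. Apply Lemma 5 with $b=2^m\le\Delta^{1/9}$. Since $b^2(\Delta^{-1}+64^{-m})\le2$, the receiver can estimate the coefficients $\hat\psi^s_\mu$ with average mean-square error at most $c\,64^m$. By Lemma 6 and the Gaussian entropy bound, the information per coefficient is at least $\frac12\log(c\Delta/8^{3m})$. This exceeds $1$ if $\eta$ is small. Thus
$$\mathcal C(\rho)\ge(m-1)\frac{8^m}{36\Delta}\ge c\,\Delta^{-2/3}\log\Delta .\qquad∎$$

## Appendix C: Proof of Lemma 10

We use Bronshtein's theorem [12] in the following form. The convex functions on the unit square that are bounded by $M$ and $M$-Lipschitz can be covered by $\exp(cM/t)$ balls of radius $t\le M$ in the uniform norm.

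*1) Coarse approximation:* By scaling, $\Sigma$ has unit side. Our functions are convex, and hence $cM$-Lipschitz on $9\Sigma$. The class therefore has a subset of cardinality at most $\exp(cM/\ell)$ such that every $\phi$ is within $\ell$ of some member $\phi_0$ on $3\Sigma$. Fix $\phi_0$.

*2) An adapted partition:* Let $\nu$ be the measure whose density is the Laplacian of $\phi_0$. The divergence theorem gives $\nu(9\Sigma)\le cM$. For a dyadic subsquare $\sigma$ of $\Sigma$ with side $r$, let $\alpha_\sigma$ be the tangent plane of $\phi_0$ at its center, and put $\omega(\sigma)=\sup_{3\sigma}(\phi_0-\alpha_\sigma)$. We claim that
$$\omega(\sigma)\le c\,\nu(9\sigma), \tag{10}$$
$$\omega(\sigma')\le c\,(r'/r)\,\omega(\sigma)\quad\text{if $\sigma'$ has side $r'$ and }3\sigma'\subset\tfrac52\sigma. \tag{11}$$

For (10), let $m(t)$ be the mean of $\phi_0-\alpha_\sigma$ on the circle of radius $t$ about the center of $\sigma$. This function is convex and $m(0)=0$. Hence $m(t)\le tm'(t)$, and $2\pi tm'(t)$ is the $\nu$-measure of the disc. Since $\phi_0-\alpha_\sigma$ is nonnegative and subharmonic, the Poisson formula gives $\omega(\sigma)\le c\,m(4r)$, which proves (10). Inequality (11) holds because the convex function $\phi_0-\alpha_\sigma$ is $(c\,\omega(\sigma)/r)$-Lipschitz on $\frac52\sigma$.

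Let $n(t)$ count the dyadic subsquares with $\omega>t$. By (10), $n(t)=0$ for $t\ge cM$. Among the squares counted, at most $21$ have no third ancestor, and at most $64\,n(128t)$ have a third ancestor with $\omega>128t$.

Take two of the remaining squares, with $9\sigma\cap9\sigma'\ne\emptyset$ and $r'\le r/8$. Applying (11) to the third ancestor of $\sigma$ gives $t<c(r'/r)t$, so the sides are comparable. The enlargements $9\sigma$ of the remaining squares thus have bounded overlap. By (10), there are at most $cM/t$ of them. Therefore
$$n(t)\le cM/t+64\,n(128t),$$
and iteration gives $n(t)\le cM/t$. Starting from $\Sigma$, subdivide every square with $\omega>\ell$. This partitions $\Sigma$ into at most $1+cM/\ell$ squares, each with $\omega\le\ell$.

*3) Fine approximation:* For a square $\sigma$ of this partition, $|\phi-\alpha_\sigma|\le2\ell$ on $3\sigma$. The function $F=e^{\phi-\alpha_\sigma}$ is the Laplace transform of a positive measure. It is therefore entire and satisfies $|F(z+jz')|\le F(z)$.

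Choose coordinates in which $\sigma=[-1,1]^2$. By Cauchy's inequality, the Taylor coefficients of $F$ of total degree $k$ are at most $e^{2\ell}3^{-k}$ in modulus, while $F\ge e^{-2\ell}$ on $\sigma$. To determine $\log F$ within $\epsilon=e^{1-\ell}$, it suffices to keep the degrees up to $c\ell$ and round each coefficient to accuracy $e^{-c\ell}$. This leaves at most $\exp(c\ell^3)$ possibilities per square. The logarithm of the total count is at most $cM/\ell+c(1+M/\ell)\ell^3$. ∎

## Appendix D: Proof of Theorem 12

*1) Signaling scheme:* Let $T=W=n$ and $F=32r$. Let $v:\mathbb R\to[0,1]$ be smooth, supported in $[-4r,4r]$, and equal to $1$ on $[-3r,3r]$. Transmit
$$x(t)=\sqrt{\rho F}\sum_{|8rm|\le n/4}\ \sum_{|kF|\le n/4}b_{m,k}\,v(t-8rm)\,e^{j2\pi kFt}.$$
For even $m$, the symbols are pilots, $b_{m,k}=1$. For odd $m$, they are independent $\mathcal{CN}(0,1)$ variables, which form a data vector $b$ of length $N_0\asymp N/r^2$. These inputs are admissible.

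*2) Removing the tail:* Let $y'$ be the output obtained by restricting $S$ to $[-r,r]^2$ and using an independent noise $w'$. Lemma 2 applies to $y'$ with the same proof. The discarded signal has expected energy at most $\epsilon(r)\rho N\le N$. Hence
$$I(x;\Pi y'\mid y)\le\mathsf h(\Pi(y'-y))-\mathsf h(\Pi w')\le cN,$$
and so $I(x;y)\ge I(b;y')-cN$.

On the interval $I_m=8rm+[-2r,2r)$,
$$y'(t)=\sqrt{\rho F}\sum_kb_{m,k}h_k(t)e^{j2\pi kFt}+w'(t).$$
The $h_k$ are jointly stationary proper Gaussian processes with spectrum in $[-r,r]$ and variance in $[\frac12,1]$.

*3) An interpolation inequality:* Let $E$ be the union of the $I_m$ over all even integers $m$. Let $P$ project onto the signals with spectrum in $\bigcup_k[kF-2r,kF+2r]$, where $k$ runs over the transmitted tones. We claim that
$$\|z\|^2\le e^{cr^2}\int_E|z|^2\qquad\text{whenever }Pz=z. \tag{12}$$
Put $J=16rF=512r^2$ and $d=J/8$. For $t\in[-2r,-2r+1/F)$ and $\xi\in[0,1)$, consider
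$$Z_i=\sum_{l\in\mathbb Z}z(t+i/F+16rl)e^{-j2\pi l\xi},\qquad0\le i<J .$$
By Poisson summation, $|Z_i|$ is the modulus of a polynomial of degree at most $d$, evaluated at $e^{j2\pi i/J}$. The values with $i\le d$ involve only samples in $E$. Two of these nodes are at distance at least $4|i-i'|/J$, so Lagrange interpolation gives
$$\max_{i<J}|Z_i|\le\frac{J^d}{d!}\max_{i\le d}|Z_i|\le e^J\max_{i\le d}|Z_i| .$$
Square and integrate over $t$ and $\xi$ to obtain (12).

*4) Channel estimation:* Let $\mathcal T$ be the interval occupied by the transmitted slots, and let $z=\sum_kh_ke^{j2\pi kFt}$. Let $\chi$ be the convolution of $1_{\mathcal T}$ with a fixed Schwartz function of integral one and spectrum in $[-r,r]$. Then $P(\chi z)=\chi z$. Since $\mathbb E|z|^2$ is $1/F$-periodic with mean $O(n)$, we have $\mathbb E\|(\chi-1_{\mathcal T})z\|^2=O(n)$.

By (12), $P1_EP$ has an inverse of norm at most $e^{cr^2}$ on the range of $P$. The receiver forms
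$$\tilde z=(\rho F)^{-1/2}(P1_EP)^{-1}P1_{E\cap\mathcal T}\,y' .$$
Since $\|P1_{\mathcal T}\|_2^2\le N$, for large $n$ we get $\rho F\,\mathbb E\|\tilde z-\chi z\|^2\le e^{cr^2}N$. Separating the bands yields estimates $\tilde h_k$ with
$$\rho F\,\mathbb E\sum_k\int_{\mathcal T}|\tilde h_k-h_k|^2\le e^{cr^2}N .$$

*5) Data transmission:* On the odd intervals, $y'=Mb+w'$, where $M$ has columns $\sqrt{\rho F}\,h_ke^{j2\pi kFt}1_{I_m}$. Define $\tilde M$ in the same way from the $\tilde h_k$. The pair $(M,\tilde M)$ is independent of $b$ and of the noise on these intervals.

Let $\tilde y$ be the projection of the observation onto the range of $\tilde M$. For some $\sigma^2=e^{cr^2}$, both $\mathbb E\|M-\tilde M\|_2^2$ and $\mathbb E\|\tilde y-\tilde Mb\|^2$ are at most $\sigma^2N_0$. Bound $\mathsf h(b|y')$ by the cross-entropy with the density proportional to $\exp(-\|b\|^2-\|\tilde y-\tilde Mb\|^2/\sigma^2)$. This gives
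$$I(b;y')\ge\mathbb E\log\det\Big(I+\frac{\tilde M^*\tilde M}{\sigma^2}\Big)-N_0\ge\mathbb E\log\det\Big(I+\frac{M^*M}{2\sigma^2}\Big)-2N_0 .$$
The second step uses $M^*M\preceq2\tilde M^*\tilde M+2(M-\tilde M)^*(M-\tilde M)$.

The matrix $M^*M/(4r\rho F)$ is block diagonal. Its entries are averages of $\bar h_kh_{k'}e^{j2\pi(k'-k)Ft}$ over $I_m$. The process $\bar h_kh_{k'}$ has power at most $2$ and spectrum in $[-2r,2r]$, so these entries have mean square at most $2/(1+|k-k'|)^2$. The expected eigenvalue distribution thus has mean at least $1/2$ and second moment at most $5$. By the Paley–Zygmund inequality, it puts mass at least $1/80$ on $[\frac14,\infty)$. Hence
$$I(b;y')\ge\frac{N_0}{80}\log\frac\rho{\sigma^2}-2N_0 .$$
Since $N_0\asymp N/r^2$ and $\log\sigma^2=cr^2$, the theorem follows. ∎

## References

[1] G. Durisi, U. G. Schuster, H. Bölcskei, and S. Shamai (Shitz), "Noncoherent capacity of underspread fading channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010; arXiv:0804.1748.

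[2] P. A. Bello, "Characterization of randomly time-variant linear channels," *IEEE Trans. Commun. Syst.*, vol. 11, 1963.

[3] R. S. Kennedy, *Fading Dispersive Communication Channels*. Wiley, 1969.

[4] G. E. Pfander and D. F. Walnut, "Measurement of time-variant linear channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[5] G. Durisi, V. I. Morgenshtern, and H. Bölcskei, "On the sensitivity of continuous-time noncoherent fading channel capacity," *IEEE Trans. Inf. Theory*, vol. 58, 2012; arXiv:1107.2527.

[6] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[7] A. Lapidoth, "On the asymptotic capacity of stationary Gaussian fading channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[8] U. Salim and D. T. M. Slock, "Asymptotic capacity of underspread and overspread stationary time- and frequency-selective channels," in *Proc. Inf. Theory Appl. Workshop*, San Diego, 2008.

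[9] T. Koch and A. Lapidoth, "On multipath fading channels at high SNR," *IEEE Trans. Inf. Theory*, vol. 56, 2010; arXiv:0901.0521.

[10] Y. Yang and A. Barron, "Information-theoretic determination of minimax rates of convergence," *Ann. Statist.*, vol. 27, 1999.

[11] G. Pisier, "Remarques sur un résultat non publié de B. Maurey," *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, 1980–1981.

[12] E. M. Bronshtein, "ε-entropy of convex sets and functions," *Siberian Math. J.*, vol. 17, 1976.

[13] S. Ghosal and A. W. van der Vaart, "Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities," *Ann. Statist.*, vol. 29, 2001.

[14] F. Barthe, "On a reverse form of the Brascamp–Lieb inequality," *Invent. Math.*, vol. 134, 1998.

[15] V. N. Temlyakov, "An inequality for trigonometric polynomials and its application for estimating the entropy numbers," *J. Complexity*, vol. 11, 1995.

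[16] R. Blei, F. Gao, and W. V. Li, "Metric entropy of high dimensional distributions," *Proc. Amer. Math. Soc.*, vol. 135, 2007.

[17] P. Jung and G. Wunder, "The WSSUS pulse design problem in multicarrier transmission," *IEEE Trans. Commun.*, vol. 55, 2007.

[18] K. Gröchenig, *Foundations of Time-Frequency Analysis*. Birkhäuser, 2001.

[19] R. Werner, "Quantum harmonic analysis on phase space," *J. Math. Phys.*, vol. 25, 1984.

[20] A. S. Holevo, "Entanglement-breaking channels in infinite dimensions," *Probl. Inf. Transm.*, vol. 44, 2008; arXiv:0802.0235.
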